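\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\pp}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{Anti-de Sitter black holes with topology $M^k\times W$ for every closed manifold $W$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The topological anti-de Sitter black hole is the product of a higher dimensional Kruskal diagram and a circle. Ba\~nados, Gomberoff and Mart\'{\i}nez asked whether other compact spaces can replace the circle. We prove that every closed manifold can, for Kruskal diagrams of every dimension $k\geq3$, and with any sufficiently large analytic metric at the vertex of the horizon. These vacuum solutions have a connected infinity, end at a Kasner curvature singularity, and are inextendible. We also classify the black holes within the original warped ansatz, for any cosmological constant, and construct rotating versions that keep their event horizon.
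\end{abstract}

\maketitle

\section{Introduction}

A negative cosmological constant allows black holes with unfamiliar causal structures. The simplest ones are quotients of anti-de Sitter space by a boost, found in three dimensions in \cite{BTZ} and in higher dimensions in \cite{ABHP,Ban}. Their topology is $M^{D-1}\times S^1$, where $M^k$ stands for a region of $k$-dimensional conformal Minkowski space. The horizon is a light cone, and infinity is connected.

Ba\~nados, Gomberoff and Mart\'{\i}nez \cite{BGM} studied the five dimensional solution and a rotating version of it. They then proposed the generalization
\begin{equation}
g=H(s)\,dX\cdot dX+r^2(s)\,\hat h,\qquad s=X\cdot X,
\label{ansatz}
\end{equation}
where $X$ belongs to $k$-dimensional Minkowski space and $\hat h$ is a metric on a compact space $W$, which the field equations force to be Einstein. For a black hole they required $H$ and $r$ to be positive and regular at $s=0$, with $r$ growing to infinity for $s>0$ and reaching zero at a singularity for $s<0$. For $k>2$ they excluded tori at $\Lambda=0$ and left the rest of the problem open.

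Later work showed that one-parameter quotients give little more. There is no rotating black hole of this kind in four dimensions \cite{HP,AB}, and the rotating metric of \cite{Ban,BGM} loses its horizon when it is extended \cite{FMRS}. Away from constant curvature, the four dimensional solution has a one-parameter deformation \cite{AABP}, and much is known about the exterior of (\ref{ansatz}). B\"ohm constructed complete Euclidean metrics of this form \cite{Bohm99} (see also \cite{GHP}). The cases where $W$ is a sphere or a torus have been studied, largely numerically, as duals of field theories on spheres and de Sitter space \cite{BMV,AUW,KKN}. The horizon of their Lorentzian continuation was pointed out in \cite{BMV}, and a solution with $W=S^1\times S^2$ appears in \cite{HWY}. For $k=2$, any Einstein space can be the horizon \cite{Bir}, and many of these black holes can be perturbed \cite{ACD}.

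In this paper we obtain three results, valid for all $k\geq3$ and $\dim W\geq2$. The main one is that, for $\Lambda<0$, there is no condition on $W$ at all. Every closed analytic Riemannian manifold, once scaled up, is the vertex of the horizon of an $M^k\times W$ black hole, and we control the solution all the way from infinity to the singularity. Second, we find all black holes of the form (\ref{ansatz}) and determine their interiors. Third, we show that the identifications of $W$ can be accompanied by arbitrary Lorentz transformations of $M^k$. To our knowledge these results are new, apart from the exterior of (\ref{ansatz}) and one elementary solution, which are included because we need them.

Section II sets up the equations and solves them across the horizon. The ansatz (\ref{ansatz}) is treated in Sec.~III. Its solution with flat $W$ is the starting point for the general construction in Sec.~IV. The horizon, the maximality of the solutions and their holonomies are the subject of Sec.~V.

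\section{The $M^k\times W$ metric}

Throughout, $W$ is closed and connected, and
\[
p=k-1\geq2,\qquad n=\dim W\geq2,\qquad m=p+n=D-1 .
\]
The field equations are $\Ric(g)=-mc\,g$, so that $\Lambda=-m(m-1)c/2$. When $\Lambda<0$ we set the anti-de Sitter radius to one, $c=1$. The letter $C$ denotes positive constants, and $f\asymp g$ means that $f/g$ lies between two such constants.

\subsection{Kruskal coordinates}

Let $z^i$ be coordinates on $W$. We consider the $SO(p,1)$ invariant metrics
\begin{equation}
g=dX\cdot dX+b(s,z)\left[s\,dX\cdot dX-(X\cdot dX)^2\right]+r_+^2\,h_{ij}(s,z)\,dz^idz^j,\qquad h|_{s=0}=\hat h .
\label{krus}
\end{equation}
We call $X=0$ the vertex, $s>0$ the exterior, and the two components of $s<0$ the future and past interiors. Put $1+sb=e^{2\psi}$ and $a=|s|^{1/2}e^\psi$. With $s=\rho^2$ outside and $s=-t^2$ inside, the metric is
\begin{equation}
g=d\rho^2+a^2\gamma+r_+^2h\qquad\text{or}\qquad g=-dt^2+a^2\gamma+r_+^2h,
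\end{equation}
where $\gamma$ is the unit metric of de Sitter space $dS_p$ or of hyperbolic space $H^p$, respectively.

The ansatz (\ref{ansatz}) is the case $\psi=\psi(s)$, $r_+^2h=r^2(s)\hat h$. The two forms are related by $X\to X\exp\frac12\int_0^s(e^{-\psi}-1)\,ds/s$, which is regular at $s=0$ and gives $H>0$.

\subsection{Field equations}

It will be useful to allow a lapse $N=e^\nu$. Write
\[
g=\sigma N^2d\tau^2+G,\qquad G=e^{2A}\gamma+\mu^{-2}h,\qquad a=e^A,\qquad \mu=1/r_+,
\]
with $\sigma=1$ outside and $\sigma=-1$ inside. A prime means $N^{-1}\pp_\tau$. The extrinsic curvature $L=\frac12G^{-1}G'$ has the blocks $x=A'$ (with multiplicity $p$) and $K=\frac12h^{-1}h'$, and its trace is $\theta=px+\tr K$. The tangential field equations are
\begin{align}
x'+\theta x&=(p-1)e^{-2A}+\sigma\,(mc+\mu^2S_1),\nonumber\\
K'+\theta K&=\sigma\,(mc+\mu^2S_2),
\label{evol}
\end{align}
where, with $\nabla$ the connection of $h$,
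\begin{align}
S_1&=-\nabla^2A-p|\nabla A|^2-\nabla A\cdot\nabla\nu,\nonumber\\
S_2&=h^{-1}\left[\Ric(h)-p\nabla\nabla A-p\,dA\,dA-\nabla\nabla\nu-d\nu\,d\nu\right].
\label{S}
\end{align}
The Hamiltonian constraint is
\begin{equation}
\theta^2-\tr L^2=\sigma\left[R(G)+m(m-1)c\right].
\label{ham}
\end{equation}
For $N=1$ it combines with (\ref{evol}) to give
\begin{equation}
\theta'+\tr L^2=\sigma mc .
\label{ray}
\end{equation}

We need only two properties of $S_1$ and $S_2$. They scale like $h^{-1}$ under constant rescalings of $h$. Also, each of their terms is a second $z$-derivative of $(A,\nu,h)$, or a product of two first derivatives, times at most three factors $h^{-1}$.

In solving (\ref{evol}) we may treat $h$ as a general matrix and symmetrize the bracket in (\ref{S}). Indeed, $h$ and its transpose then satisfy the same equation $h''=h'h^{-1}h'-\theta h'+2\sigma(mc\,h+\mu^2hS_2)$, with $\theta$ and $hS_2$ regarded as given. Symmetric data therefore stay symmetric.

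\subsection{The solution near the horizon}
\label{vertex}

We first show that each analytic $\hat h$ determines exactly one analytic Einstein metric (\ref{krus}) for small $|s|$. The argument is of a standard Fuchsian type \cite{Mon,KR,EW}.

Take $N=1$ and $A=\log\tau+\psi$. Equations (\ref{evol}) become
\begin{align*}
\tau\psi''+2p\psi'+2(p-1)\frac\psi\tau+\tr K&=\tau\Big[(p-1)\frac{e^{-2\psi}-1+2\psi}{\tau^2}-(p\psi'+\tr K)\psi'+\sigma(mc+\mu^2S_1)\Big],\\
\tau K'+pK&=\tau\left[-(p\psi'+\tr K)K+\sigma(mc+\mu^2S_2)\right].
\end{align*}
For $U=(\psi/\tau,\ \psi',\ K,\ h-\hat h,\ \pp_i\psi,\ \pp_i(h-\hat h))$ this is a system
\begin{equation}
\tau\pp_\tau U+{\sf M}U=\tau f(\tau,z,\mu,U,\pp_zU),\qquad U|_{\tau=0}=0 .
\label{fuchs}
\end{equation}
Here $f$ is holomorphic, and ${\sf M}$ is a constant matrix. It has eigenvalues $2$, $2p-1$ and $p$ on the first three entries of $U$ and vanishes on the others.

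The coefficients of $U=\sum_{j\geq1}U_j\tau^j$ are fixed recursively, since $(j+{\sf M})U_j$ is the coefficient of $\tau^{j-1}$ in $f$. The entries of $(j+{\sf M})^{-1}$ are bounded by $C/j$. The series is therefore majorized by the solution of a regular problem $\pp_\tau \bar U=C\bar f$, with $\bar f$ a common majorant of the components of $f$. It converges by the Cauchy--Kovalevskaya theorem. Treating $\mu$ as one more coordinate shows that the solution is also holomorphic in $\mu$, including at $\mu=0$.

After multiplication by $\tau^2$, Eqs.~(\ref{evol}) for $\psi$ and $h$ contain $\tau$ and $\sigma$ only through $\tau\pp_\tau$ and $s=\sigma\tau^2$. By uniqueness, $\psi$ and $h$ are power series in $s$, the same for both signs of $\sigma$. Thus (\ref{krus}) is analytic across $s=0$.

It remains to check the constraints. Let $e_0$ and $e_i$ be the $\tau\tau$ and $\tau i$ components of $\Ric(g)+mc\,g$. All other components vanish by (\ref{evol}) or by symmetry. For $\sigma=1$ the Bianchi identity reads
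\[
\tfrac12e_0'+\theta e_0+\operatorname{div}_G(e_idz^i)=0,\qquad e_i'+\theta e_i=\tfrac12\pp_ie_0 .
\]
We have $\theta=p/\tau+O(\tau)$. If $(e_0,e_i)$ began at order $\tau^j$, with $j\geq0$, its leading coefficients would be annihilated by $j/2+p$ and $j+p$. Hence $e_0=e_i=0$. The metric is Einstein, and so is any analytic continuation of it.

For the ansatz (\ref{ansatz}), Eq.~(\ref{fuchs}) reduces to an ordinary differential equation. It can be written as $U=\int_0^\tau(\tau'/\tau)^{\sf M}f\,d\tau'$, with a bounded kernel. Gronwall's inequality then gives uniqueness among smooth solutions as well.

\section{The black hole with an Einstein space $W$}

Let $\Ric(\hat h)=(n-1)\kappa\hat h$, with $\kappa=0,\pm1$. By Sec.~\ref{vertex} there is one regular solution (\ref{ansatz}) for each $r_+=r(0)>0$, up to a rescaling of $X$. We say that its exterior \emph{reaches infinity} if it exists for all $\rho>0$ and $r\to\infty$. (We do not count a divergence of $r$ at finite distance as an infinity.) Define
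\begin{equation}
\alpha=\frac1m\left(1-\sqrt{\frac{n(m-1)}p}\right),\qquad
\beta=\frac1m\left(1+\sqrt{\frac{p(m-1)}n}\right).
\label{exps}
\end{equation}
This is the only solution of the Kasner relations $p\alpha+n\beta=p\alpha^2+n\beta^2=1$ with $\beta>0$. It satisfies $-1<\alpha<0<\beta<1$.

\medskip\noindent{\bf Theorem 1.} {\it The exterior reaches infinity if and only if
\begin{equation}
c\geq0\qquad\text{and}\qquad(n-1)\kappa+mc\,r_+^2>0 .
\label{cond}
\end{equation}
In that case $r$ increases throughout the exterior, and the interior ends at a finite time $T$ in one of three ways.
\begin{enumerate}
\item[(a)] If $\kappa+cr_+^2>0$, then $r$ decreases to zero, with $a\asymp(T-t)^\alpha$ and $r\asymp(T-t)^\beta$.
\item[(b)] If $\kappa=-1$, $c=1$ and $r_+=1$, then $a=\sin t$ and $r=\cos t$.
\item[(c)] If $\kappa=-1$, $c=1$ and $(n-1)/m<r_+^2<1$, then $r$ decreases to a positive minimum and afterwards increases to infinity, while $a\to0$. The asymptotics are those of (a) with $(a,p)$ and $(r,n)$ interchanged.
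\end{enumerate}
In (a) and (c) the Kretschmann scalar diverges as $(T-t)^{-4}$.}\medskip

All the requirements of \cite{BGM} are met in case (a). This includes every positive Einstein space for $\Lambda\leq0$ and every Ricci flat space for $\Lambda<0$, at any $r_+$.

Case (b) is elementary and is verified by substitution. If $W$ has constant curvature it is a quotient of a region of anti-de Sitter space, singular at $r=0$ in the same sense as the solution with $W=S^1$. Otherwise the Weyl tensor of $W$ makes the curvature diverge there.

With $y=r'/r$, $V=a^pr^n$ and $\theta=px+ny=V'/V$, Eqs.~(\ref{evol}) are
\begin{equation}
(Vx)'=V\left[\frac{p-1}{a^2}+\sigma mc\right],\qquad
(Vy)'=\sigma V\left[\frac{(n-1)\kappa}{r^2}+mc\right].
\label{ode}
\end{equation}

\subsection{Exterior region}
\label{extode}

Equation (\ref{ray}) gives $\theta'\leq mc-\theta^2/m$. For $c<0$ the solution therefore ends at finite $\rho$.

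Let $c\geq0$, and consider the last bracket in (\ref{ode}). If it vanishes at $r_+$, then $r$ is constant. If it is negative at $r_+$, then $\kappa=-1$, the bracket stays negative while $r$ decreases, and $r$ decreases throughout. Thus (\ref{cond}) is necessary.

If (\ref{cond}) holds, both brackets are positive for $r\geq r_+$, so $0<x,y<\theta$. Since $\theta$ is bounded above away from $\rho=0$, the solution exists for all $\rho$. Moreover, if one of the brackets has a positive lower bound, then so does the corresponding rate $x$ or $y$ for large $\rho$, and that radius grows exponentially. For $c=0$ this shows that neither $a$ nor $r$ can be bounded.

For $c=1$ both radii grow exponentially. Then $\theta'+\theta^2-m^2$ decays exponentially, and so do $\theta-m$, $x-1$ and $y-1$. Hence $a,r\asymp e^\rho$. Repeating the last step with this information, and using $m>2$, we obtain
\begin{equation}
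a\asymp r\asymp e^\rho,\qquad x=1+O(e^{-2\rho}),\qquad y=1+O(e^{-2\rho}).
\label{asym}
\end{equation}

\subsection{Interior region. A linear equation for the curvature}

Assume (\ref{cond}) from now on. In the interior, (\ref{ray}) says that $pa''/a+nr''/r=-mc$. We can therefore define a function $u$, which is a component of the Weyl tensor, by
\begin{equation}
\frac{a''}a=-c-nu,\qquad\frac{r''}r=-c+pu .
\label{u}
\end{equation}
With $w=u+c+xy$, the second equation in (\ref{ode}) and its derivative are
\begin{equation}
pw=-(n-1)\left(\frac\kappa{r^2}+y^2+c\right),\qquad w'=-2y\,[w+(n-1)u].
\label{w}
\end{equation}
From (\ref{u}) we have
\[
(xy)'=-(x+y)(c+xy)+(px-ny)u,\qquad (x-y)'=-(x-y)(x+y)-mu .
\]
Subtracting $(xy)'$ from $w'$ gives
\begin{equation}
u'=-\theta u+(x-y)(c+xy).
\label{u1}
\end{equation}
We differentiate once more, use $\theta'=-mc-px^2-ny^2$, and eliminate $(x-y)(c+xy)$ by (\ref{u1}). The result is $u''+(\theta+2x+2y)u'+4mxy\,u=0$, that is,
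\begin{equation}
\left(Va^2r^2u'\right)'=-4m\,xy\,Va^2r^2\,u .
\label{u2}
\end{equation}
So a growing $|u|$ keeps growing as long as one factor expands and the other contracts.

At $t=0$ the function $u$ is regular and $xy\to y'(0)=pu(0)-c$. Hence $w(0)=(p+1)u(0)$, and
\begin{equation}
u(0)=-\frac{(n-1)(\kappa+cr_+^2)}{p(p+1)r_+^2},\qquad
y'(0)=-\frac{(n-1)\kappa+mcr_+^2}{(p+1)r_+^2}<0 .
\label{u0}
\end{equation}
In particular $y<0<x$ for small $t>0$.

\subsection{The singularity}
\label{kasner}

Let $(f,j,\bar f,\bar\jmath,v)$ stand for either $(r,n,a,p,-u)$ or $(a,p,r,n,u)$. In both cases
\begin{equation}
f''=-(c+\bar\jmath v)f,\qquad \bar f''=(jv-c)\bar f .
\label{ff}
\end{equation}
We shall prove that a solution which at some time satisfies
\begin{equation}
f'<0<\bar f',\qquad v>0,\qquad v'>0
\label{trap}
\end{equation}
does so until it ends, and that it ends at a Kasner singularity with $f\to0$.

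While (\ref{trap}) holds, $f$ is concave and, by (\ref{u2}), $Va^2r^2v'$ increases. So only $\bar f'>0$ could fail first. At a first zero of $\bar f'$ we have $\bar f''\leq0$, and (\ref{u1}) gives $v'=-f'\bar f''/(f\bar f)\leq0$. This is a contradiction, so (\ref{trap}) persists.

Since $f$ is concave and decreasing, the maximal time $T$ is finite. By (\ref{ray}) $\theta$ decreases, so $V$ is bounded. If $f$ had a positive limit, $\bar f$ would be bounded and (\ref{ode}) would continue the solution. Thus $f\to0$.

Suppose that $f'$ were bounded, so that $f\asymp T-t$. The first equation in (\ref{ff}) then gives $\int^T(T-t)v\,dt<\infty$. Integrating the second one twice and using Gronwall's inequality shows that $\bar f$ is bounded. Since $Va^2r^2v'$ increases, we get $v'\geq C(T-t)^{-j-2}$, which contradicts the convergence of the integral. Hence $f'\to-\infty$.

The right side of (\ref{ham}) is $O(f^{-2})$, which is now negligible compared with $(f'/f)^2$. Therefore $\theta^2\sim px^2+ny^2\to\infty$, and (\ref{ray}) gives $\theta\sim-1/(T-t)$. Every limit point of $(x/\theta,y/\theta)$ obeys the Kasner relations, with a positive exponent for $f$. There is just one such point, so the pair converges to it.

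Let $\beta_f<1$ be the exponent of $f$. Then $f=(T-t)^{\beta_f+o(1)}$ and $V=(T-t)^{1+o(1)}$, and the right sides of (\ref{ode}) are $O((T-t)^{1-2\beta_f+o(1)})$. It follows that $Vx$, $Vy$ and $V'$ converge, with errors $O((T-t)^\epsilon)$ for some $\epsilon>0$. The limit $V'(T)$ is nonzero because $V=(T-t)^{1+o(1)}$. Integrating $x$ and $y$ gives the power laws in Theorem 1.

Finally, the intrinsic curvature of the slices is $O(f^{-2})=o((T-t)^{-2})$. If $\alpha_1,\dots,\alpha_m$ are the exponents with their multiplicities, $(T-t)^4$ times the Kretschmann scalar therefore tends to the Kasner value
\begin{equation}
{\cal K}=4\sum_i\alpha_i^2(1-\alpha_i)^2+4\sum_{i<j}\alpha_i^2\alpha_j^2>0 .
\label{kre}
\end{equation}

In case (a) we have $u(0)<0$. Since $Va^2r^2u'$ vanishes at $t=0$, Eq.~(\ref{u2}) shows that (\ref{trap}) holds for small $t$ with $f=r$. This proves (a).

\subsection{Small hyperbolic black holes}

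In case (c) we have $u(0)>0$, and $T$ is finite because $\theta'\leq-m-\theta^2/m$. Define $E=r''/r-xy=pu-1-xy$. The formulas above give
\begin{equation}
E(0)=0,\qquad w+E=(p+1)u,\qquad (a^{p+1}E)'=\tfrac12(p-1)\,a^{p+1}w' .
\label{E}
\end{equation}
Let $(0,t_1)$ be the largest interval on which $y<0$. While $u$ and $w$ are positive there, (\ref{w}) and (\ref{E}) show that $w$ and $a^{p+1}E$ increase. Hence $w$, $E$ and $u$ are positive on the whole interval, and $a$ is concave.

Since $u\geq w/(p+1)$, Eqs.~(\ref{w}) give
\[
w(0)\left(\frac{r_+}r\right)^{2m/(p+1)}\leq w<\frac{n-1}{p\,r^2}.
\]
As $m>p+1$, the radius $r$ is bounded away from zero on $(0,t_1)$.

Suppose that $t_1=T$. Then $a\to0$, since otherwise the solution would continue. So $x<0$ and $xy>0$ near $T$. By (\ref{ode}) $Vx$ is bounded, which implies $a^p\leq C(T-t)$. Consequently
\[
r''/r>E\geq Ca^{-p-1}\geq C(T-t)^{-1-1/p}.
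\]
This forces $r'\to+\infty$, contrary to $y<0$. Hence $t_1<T$.

At $t_1$ we have $y=0$ and $y'=E>0$, and (\ref{u1}) gives $u'=-xE$. If $x(t_1)\geq0$, concavity of $a$ would give $xy<0$ on $(0,t_1)$. Equation (\ref{u2}) would then give $u'(t_1)>0$, a contradiction. So $x(t_1)<0$ and $u'(t_1)>0$. Just after $t_1$, condition (\ref{trap}) holds with $f=a$. This completes the proof of Theorem 1.

\section{The black hole with an arbitrary space $W$}

We now take $c=1$ and drop the Einstein condition on $W$.

\medskip\noindent{\bf Theorem 2.} {\it Let $(W,\hat h)$ be a closed real analytic Riemannian manifold of dimension $n\geq2$, and let $k\geq3$. For all sufficiently large $r_+$, the solution (\ref{krus}) continues to an analytic, $SO(k-1,1)$ invariant Einstein metric on $\mathbb R^k\times W$ with the following properties.
\begin{enumerate}
\item[(i)] The exterior has a $C^2$ conformal completion, whose boundary is conformal to a product metric on $dS_{k-1}\times W$.
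\item[(ii)] Each interior ends at a Kasner singularity. Its exponents depend on the point of $W$ and differ from (\ref{exps}) by $O(1/r_+)$. The Kretschmann scalar diverges uniformly there, and every causal geodesic in the interior reaches the singularity at finite affine parameter.
\item[(iii)] The event horizon is the future light cone of $X=0$, times $W$.
\item[(iv)] The spacetime has no extension with a $C^2$ metric.
\end{enumerate}}

Every closed smooth manifold has an analytic structure and analytic metrics, by Whitney's embedding theorem. Thus all topologies occur.

The idea of the proof is as follows. At $\mu=0$ the terms $S_1$ and $S_2$ drop out of (\ref{evol}). For any $\hat h$ the solution is then
\begin{equation}
a=a_0,\qquad h=r_0^2\,\hat h,
\end{equation}
where $(a_0,r_0)$ is the solution of Theorem 1 with $\kappa=0$ and $r_0(0)=1$. A subscript $0$ will refer to this solution. An expansion in $\mu$ is a gradient expansion, as in the fluid/gravity correspondence \cite{BHMR}. Here it can be controlled globally, because both $\int^\infty d\rho/r_0$ and $\int^Tdt/r_0$ are finite. The radius of analyticity on $W$ that is lost between the horizon and either end is then small with $\mu$.

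Properties (i) and (ii) are proved in this section, and (iii) and (iv) in the next.

\subsection{A global existence lemma}

Consider, for $\tau\geq0$, a system
\begin{equation}
\pp_\tau U_I+\lambda_IU_I=\lambda_IQ_I(U)+e^{-\delta\tau}\Big[F_I(\tau,z,U)+\mu\sum_{i,J}B_I^{iJ}(\tau,z,U)\,\pp_iU_J\Big].
\label{sys}
\end{equation}
Here $\delta>0$ and $\lambda_I\geq0$ are constants, the $Q_I$ are fixed quadratic forms, and $F(\tau,z,0)=0$. The functions $F$ and $B$ are analytic. We assume that they are holomorphic and bounded for $|z^i|,|U_I|<2R$, uniformly in $\tau\geq0$ and $0<\mu\leq1$.

\medskip\noindent{\bf Lemma.} {\it Suppose that $U(0,z)$ is holomorphic and $O(\mu)$ for $|z^i|<2R$. Then, for small $\mu$, the system (\ref{sys}) has an analytic solution for all $\tau\geq0$. It is holomorphic in $z$ and $O(\mu)$ for $\sum|z^i|<R/2$, uniformly in $\tau$.}\medskip

We use the majorant of Lax and Wagschal \cite{Lax,Wag}. Write $f\ll g$ if each Taylor coefficient of $f$ is bounded in modulus by that of $g$. For a small enough $c_0>0$, the series $\phi(\xi)=c_0\sum_{j\geq0}\xi^j/(j+1)^2$ satisfies $\phi^2\ll\phi$, and hence $2\phi\,\pp_\xi\phi\ll\pp_\xi\phi$. Put
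\[
\Phi_\tau(z)=\phi\Big(\frac{1-e^{-\delta\tau}}2+\frac{z^1+\dots+z^n}R\Big).
\]
The coefficients of $\Phi_\tau$ increase with $\tau$, and
\begin{equation}
\Phi_\tau^2\ll\Phi_\tau,\qquad e^{-\delta\tau}\,\Phi_\tau\,\pp_i\Phi_\tau\ll\frac1{\delta R}\,\pp_\tau\Phi_\tau .
\label{maj}
\end{equation}

Let $|f|_\tau$ be the least constant $C$ such that $f\ll C\Phi_\tau$. This norm is submultiplicative. By Cauchy's estimates it is bounded by a fixed multiple of the supremum of $|f|$ on $|z^i|<2R$. Expanding $F$ and $B$ in powers of $U$, we see that they are bounded and Lipschitz in this norm for $|U|_\tau\leq R$. The Lipschitz constant $C_1$ is independent of $\tau$ and $\mu$.

Consider the Banach space of power series in $z$, with coefficients continuous in $\tau$, and with the norm
\[
\|U\|=\sup_\tau\frac{|U|_\tau}{\varpi(\tau)},\qquad \varpi=\exp\left[4C_1(1-e^{-\delta\tau})/\delta\right].
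\]
The weight $\varpi$ is bounded and increasing. With ${\cal R}_I$ the right side of (\ref{sys}), we look for a fixed point of
\[
U_I\mapsto e^{-\lambda_I\tau}U_I(0)+\int_0^\tau e^{-\lambda_I(\tau-\tau')}\,{\cal R}_I\,d\tau' .
\]
On a small ball $\|U\|\leq\epsilon$, the three terms of ${\cal R}_I$ contribute the following Lipschitz constants.
\begin{itemize}
\item The $Q$ term gives at most $C\epsilon$, because $\int_0^\tau\lambda_Ie^{-\lambda_I(\tau-\tau')}d\tau'\leq1$.
\item The $F$ term gives at most $1/4$, because $\pp_\tau\varpi=4C_1e^{-\delta\tau}\varpi$.
\item The $B$ term gives at most $C\mu$, by integration of the second relation in (\ref{maj}).
\end{itemize}
All three terms vanish at $U=0$. Take $\epsilon=2|U(0)|_0=O(\mu)$. For small $\mu$ the map is a contraction of the ball, and its fixed point obeys the stated bound.

Near each $\tau$ this solution agrees with the local Cauchy--Kovalevskaya solution, since solutions that are $C^1$ in $\tau$ and holomorphic in $z$ are unique \cite{Nis}. It is therefore analytic, and the lemma is proved.

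We apply the lemma in finitely many charts, chosen so that the smaller domains cover $W$. Equations (\ref{evol}) are tensorial, so analytic solutions with the same data agree on the overlaps. The data are taken at small fixed values $\rho=\rho_*$ and $t=t_*$. By Sec.~\ref{vertex} they differ from those of the $\mu=0$ solution by $O(\mu)$, on complex domains independent of $\mu$.

\subsection{Exterior region and Euclidean black hole}

Keep $N=1$, and put $\tilde A=A-A_0$ and $\tilde h=h/r_0^2$. The unknowns are
\[
q=(\tilde A,\tilde h-\hat h),\qquad Y=(Y_1,Y_2)=e^\rho(x-x_0,\,K-y_0),\qquad Z_i=\mu\,\pp_i(\tilde A,\tilde h),
\]
and we write $\tr Y=pY_1+\tr Y_2$. Subtracting the $\mu=0$ equations from (\ref{evol}) gives
\begin{align*}
q'&=e^{-\rho}(Y_1,2\tilde hY_2),\qquad\qquad Z_i'=\mu e^{-\rho}\,\pp_i(Y_1,2\tilde hY_2),\\
Y'+(m-1)Y+(\tr Y)\,1&=-(\theta_0-m)Y-(\tr Y)(L_0-1)-e^{-\rho}(\tr Y)Y\\
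&\quad+e^\rho\Big((p-1)a_0^{-2}(e^{-2\tilde A}-1)+\mu^2S_1,\ \mu^2S_2\Big).
\end{align*}
The linear operator on the left of the last equation is diagonalizable, with eigenvalues $m-1$ and $2m-1$. Each $\mu^2S$ equals $r_0^{-2}$ times a sum of terms $\mu\,\pp Z$ and $ZZ$, with coefficients polynomial in $\tilde h^{-1}$. By (\ref{asym}) the system has the form (\ref{sys}), with $\tau=\rho-\rho_*$, $\delta=1$ and $Q=0$. The evolution preserves the relation defining $Z$.

The solution thus exists for all $\rho$. Moreover $q$ is $O(\mu)$ and converges, so $e^{-2\rho}G$ tends to a nondegenerate metric $a_\infty^2(z)\gamma+h_\infty$. This is conformal to the product $\gamma+a_\infty^{-2}h_\infty$. All estimates hold on complex domains, and hence for all $z$-derivatives.

To see the regularity at infinity, write (\ref{evol}) as
\[
(L-1)'+m(L-1)+\tr(L-1)\,1=G^{-1}\Ric(G)-\tr(L-1)\,(L-1).
\]
The right side is $O(e^{-2\rho})$ and $m>2$, so $L-1=O(e^{-2\rho})$. Then $e^{2\rho}$ times the right side converges. It follows that $e^{2\rho}(L-1)$ converges and that its $\rho$-derivative tends to zero. With $\xi=e^{-\rho}$, this says that $\xi^2g=d\xi^2+\xi^2G$ is $C^2$ up to $\xi=0$, which proves (i).

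For later use, note that $q=O(\mu)$ and (\ref{asym}) imply
\begin{equation}
h\geq\epsilon_0^2\,a^2\,\hat h
\label{ratio}
\end{equation}
throughout the exterior, with $\epsilon_0>0$ independent of $\mu$.

The equations do not change if $\gamma$ is replaced by the unit sphere $S^p$. The continuation $X^0\to iX^0$ therefore gives a complete, conformally compact Einstein metric on $\mathbb R^k\times W$, with boundary $S^{k-1}\times W$. It plays the role that thermal anti-de Sitter space has for $W=S^1$ \cite{BGM}.

\subsection{Interior region}

The proper time to the singularity will now depend on $z$, so we change the slicing. Near $t=t_*$ we solve $\Box\tau=0$, with $\tau=0$ and constant lapse $N=V_0(t_*)/|V_0'(T)|$ on that slice. The spatial coordinates are carried along the normals. In terms of $P=(P_1,P_2)=N(x,K)$, the gauge condition is $\pp_\tau\nu=\tr P$, and (\ref{evol}) becomes
\begin{align}
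\pp_\tau A&=P_1,&\pp_\tau P_1&=N^2\left[(p-1)e^{-2A}-m-\mu^2S_1\right],\nonumber\\
\pp_\tau h&=2hP_2,&\pp_\tau P_2&=-N^2\left[m+\mu^2S_2\right].
\label{harm}
\end{align}
By uniqueness, an analytic solution with these data continues the Einstein metric of Sec.~\ref{vertex}.

At $\mu=0$ the lapse is $N_0=V_0/|V_0'(T)|$. The singularity is then at $\tau=\infty$, and Sec.~\ref{kasner} gives
\begin{equation}
N_0\asymp e^{-\tau},\qquad a_0\asymp e^{|\alpha|\tau},\qquad r_0\asymp e^{-\beta\tau},\qquad P_0\to-(\alpha,\beta).
\label{back}
\end{equation}

Let $\tilde\nu=\nu-\nu_0$, and now put $Y=P-P_0$. We treat the entries of
\[
\Omega=(\tilde h,\ \tilde h^{-1},\ e^{2\tilde\nu},\ e^{2\tilde\nu-2\tilde A})
\]
as independent unknowns. At $\mu=0$ they equal $\hat\Omega=(\hat h,\hat h^{-1},1,1)$. They obey $\pp_\tau\Omega=\Gamma(Y,\Omega)$, where $\Gamma$ is the bilinear map
\[
\Gamma(Y,\Omega)=\big(2\Omega_1Y_2,\ -2Y_2\Omega_2,\ 2(\tr Y)\Omega_3,\ 2(\tr Y-Y_1)\Omega_4\big).
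\]
The Kasner exponents will shift slightly, so $\Omega$ may grow slowly. To allow for this we set $\delta=(1-\beta)/5$ and
\[
q=e^{-\delta\tau}(\Omega-\hat\Omega),\qquad Z_i=\mu e^{-2\delta\tau}\pp_i(\tilde A,\tilde\nu,\tilde h).
\]
The equations for $(q,Z,Y)$ are
\begin{align*}
\pp_\tau q+\delta q&=\Gamma(Y,q)+e^{-\delta\tau}\Gamma(Y,\hat\Omega),\\
\pp_\tau Z_i+2\delta Z_i&=\mu e^{-2\delta\tau}\pp_i(Y_1,\ \tr Y,\ 2\Omega_1Y_2),\\
\pp_\tau Y&=N_0^2e^{\delta\tau}\left((p-1)a_0^{-2}q_4-mq_3,\ -mq_3\right)-N^2\mu^2(S_1,S_2).
\end{align*}

Consider the last term. It carries the factor $(N_0/r_0)^2\asymp e^{-10\delta\tau}$. This multiplies at most four entries of $\Omega=\hat\Omega+e^{\delta\tau}q$, and either $e^{2\delta\tau}\mu\,\pp Z$ or $e^{4\delta\tau}ZZ$. Its coefficients are therefore $O(e^{-2\delta\tau})$. The only term on the right sides without a factor $O(e^{-\delta\tau})$ is $\Gamma(Y,q)$, which is quadratic and occurs in an equation with $\lambda_I=\delta>0$. The system thus has the form (\ref{sys}), with data $O(\mu)$, and the lemma solves it for all $\tau\geq0$.

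We recover $\tilde A$ and $\tilde\nu$ by integrating $Y_1$ and $\tr Y$, and set $\tilde h=\Omega_1$. The relations defining $\Omega_2$, $\Omega_3$, $\Omega_4$ and $Z$ then hold, because both sides of each satisfy the same linear ordinary differential equation with the same data. So we have solved (\ref{harm}).

\subsection{The singularity}

We have $Y=O(\mu)$ and $\pp_\tau Y=O(e^{-\delta\tau})$. Hence
\[
P\to P_\infty(z)=-(\alpha,\beta)+O(\mu).
\]
Integration gives $\Omega=O(e^{C\mu\tau})$ and $\tilde A,\tilde\nu=O(\mu(1+\tau))$. By Cauchy's estimates the same bounds hold for the $z$-derivatives.

In an orthonormal frame, each $z$-derivative multiplied by $N$ thus comes with a factor $O(e^{-(1-\beta-C\mu)\tau})$. The ratio $N/a$ also decays exponentially. For small $\mu$ it follows that $N^2\,{\rm Riem}(G)$, $N^2\nabla^GL$, $N\nabla^G\nabla^GN$ and $\pp_\tau P$ all tend to zero uniformly.

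The constraint (\ref{ham}), multiplied by $N^2$, now gives $\tr P_\infty^2=(\tr P_\infty)^2$. The eigenvalues $\alpha_i(z)$ of $P_\infty/\tr P_\infty$ are real, since $P$ is self-adjoint for $G$. They satisfy the Kasner relations and lie within $O(\mu)$ of (\ref{exps}).

By the Gauss, Codazzi and Ricci equations, the only parts of $N^2\,{\rm Riem}(g)$ that survive are $P\wedge P$ in the tangential components and $(\tr P)P-P^2$ in the normal ones. Hence, with ${\cal K}$ given by (\ref{kre}),
\begin{equation}
N^4\,R_{abcd}R^{abcd}\to(\tr P_\infty)^4\,{\cal K}(z)>0
\end{equation}
uniformly, while $N=O(e^{-(1-C\mu)\tau})$.

The slices are complete, and uniformly comparable on bounded intervals of $\tau$. So $\tau\to\infty$ along every future inextendible causal curve in the future interior. Let $\varepsilon$ and ${\bf v}$, with $|{\bf v}|\leq1$, be the energy and velocity of a causal geodesic relative to the slices. The geodesic equation gives
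\[
\frac{d\log\varepsilon}{d\tau}=-G(P{\bf v},{\bf v})-{\bf v}(N)\geq-|\alpha|-C\mu-o(1).
\]
Since $|\alpha|<1$, the affine length $\int^\infty N\,d\tau/\varepsilon$ is finite. The past interior is the image of the future one under $X\to-X$. This proves (ii).

No oscillations occur because the symmetry forbids gradients along the expanding directions. The radius $a$ acts as a scalar field in $n+1$ dimensions, and the mechanism is the one known from quiescent cosmological singularities \cite{AR,FRS,OPR}.

\section{Causal structure. Holonomies}

The first two subsections apply both to the solutions of Theorem 2 and to cases (a) and (c) of Theorem 1.

\subsection{The event horizon}

Let ${\cal B}$ be the future interior together with its boundary cone. In (\ref{krus}) the gradient of $s$ is $2X^a\pp_a$, which is future directed and null on that cone. A future timelike curve starting on the cone therefore enters the interior. There $t$, and later $\tau$, increases along it. No such curve leaves ${\cal B}$.

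Conversely, take a point of the exterior. Keep $z$ fixed, and follow a timelike geodesic of $dS_p$, with proper time $\vartheta$, at the rate $a\,d\vartheta=2\,d\rho$. This curve is timelike and reaches $\rho=\infty$. For $c=1$ it does so at finite $\vartheta$, that is, at a point of the conformal boundary.

A future timelike curve from a point of the past cone, other than the vertex, enters the exterior. The chronological future of a point of the past interior contains a point of the vertex. Being open, it also contains exterior points.

Thus ${\cal B}$ is exactly the complement of the past of infinity, which proves (iii).

\subsection{Maximal extension}

Suppose that there were a $C^2$ extension. Then some timelike geodesic would leave our spacetime in finite proper time, with bounded Kretschmann scalar. To see this, take a boundary point and a nearby point in its chronological future. If the second point lies in our spacetime, join it to the first. If it does not, its chronological past contains points of our spacetime, and we join it to one of those.

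By time reflection we may take the geodesic to be future directed. It cannot enter the future interior, where the curvature would diverge along it. Since the interior slices are complete, it eventually has $s\geq-t_*^2$, and $s$ increases whenever it is negative. We show that such a geodesic can always be continued within the spacetime.

Let a dot denote the derivative with respect to proper time. Put $|\dot z|^2=r_+^2h(\dot z,\dot z)$ and $\Xi=s\,\dot X\cdot\dot X-(X\cdot\dot X)^2$. Lorentz invariance makes $e^{2\psi}X\wedge\dot X$ constant, so $J=-e^{4\psi}\Xi$ is constant. The normalization of the velocity and the equation for $z$ give
\begin{equation}
\tfrac14\dot s^2=Je^{-2\psi}-s\,(1+|\dot z|^2),\qquad
(|\dot z|^2)^{\textstyle\cdot}=\Xi\,\dot z^i\pp_ib-\dot s\,r_+^2\,\pp_sh(\dot z,\dot z).
\end{equation}
For $s>0$ the first equation implies $a^2\leq J$. So $s$ stays in a compact interval, and $\dot s$ is bounded where $s\geq0$. Hence $s$ has finite total variation. The second equation then bounds $\log(1+|\dot z|^2)$, and so $\dot s$ and $\dot X\cdot\dot X$ are bounded too.

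The momentum conjugate to $X$ is $\Pi=e^{2\psi}\dot X-\frac12b\dot sX$, and it obeys
\[
\dot\Pi=\left[\Xi\,\pp_sb+b\,\dot X\cdot\dot X+r_+^2\pp_sh(\dot z,\dot z)\right]X-\tfrac12b\dot s\,\dot X .
\]
This is a linear system for $(X,\Pi)$ with bounded coefficients. The position and velocity remain in a compact set during any finite proper time, and the geodesic continues. This proves (iv) and completes the proof of Theorem 2.

\subsection{Identifications and the rotating black hole}

The rotating metric of \cite{Ban,BGM} arises by accompanying the translation around $S^1$ with a boost of $M^{D-1}$. More generally, let $\varrho:\pi_1(W)\to SO_0(p,1)$ be any homomorphism. We lift the solution to $\mathbb R^k\times\widetilde W$, with $\widetilde W$ the universal cover, and identify
\begin{equation}
(X,z)\sim(\varrho(\ell)X,\ \ell z),\qquad\ell\in\pi_1(W).
\label{id}
\end{equation}

\medskip\noindent{\bf Theorem 3.} {\it For any $(W,\hat h)$ as in Theorem 2, any $\varrho$, and all sufficiently large $r_+$, the quotient (\ref{id}) is a $C^2$-inextendible Einstein spacetime without closed causal curves. Its event horizon is the image of the future cone $s=0$.}\medskip

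The action is isometric, and it is free and properly discontinuous because it is so on $\widetilde W$. It preserves the exterior, the two interiors and the cones. Curves lift to the cover, so the results of the last two subsections carry over. Only the absence of closed causal curves remains to be proved.

Causal curves cannot leave ${\cal B}$, and the interior has an invariant time function. A closed causal curve meeting ${\cal B}$ would thus lie along a generator of the cone. Generators have constant $z$ and do not close. The same holds in the past, so the curve must lie in the exterior.

Its lift joins a point $(\rho,\omega,z)$, with $\omega\in dS_p$, to $(\rho,\varrho(\ell)\omega,\ell z)$. The projection of the lift to $dS_p$ is causal, so $\ell\neq1$. By (\ref{ratio}) this projection has proper time at least $\epsilon_0r_+|\ell|$. Here $|\ell|$ is the least $\hat h$-length of a loop freely homotopic to $\ell$.

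On the other hand, a causal curve in $dS_p$ from $\omega$ to $\omega'$ has proper time at most $\operatorname{arccosh}(\omega\cdot\omega')$. Let $e^{\chi(\ell)}$ be the spectral radius of $\varrho(\ell)$. We claim that
\begin{equation}
\omega\cdot\varrho(\ell)\omega\leq\cosh\chi(\ell)\qquad\text{for all }\omega\in dS_p .
\end{equation}
For a rotation this is clear. For a boost in the $01$ plane combined with a transverse rotation, the left side is at most $1+(\omega_1^2-\omega_0^2)(\cosh\chi-1)$, and $\omega_1^2-\omega_0^2\leq1$. The conjugates of these two types are dense in the group, so the claim follows.

There are therefore no closed causal curves if
\begin{equation}
\chi(\ell)<\epsilon_0\,r_+\,|\ell|\qquad\text{for all }\ell\neq1 .
\label{sub}
\end{equation}
Since $W$ is compact, each $\ell\neq1$ is conjugate to a word of length at most $C|\ell|$ in a fixed finite set of generators. Hence $\chi(\ell)\leq C|\ell|$, and (\ref{sub}) holds for large $r_+$. This proves Theorem 3.

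Condition (\ref{sub}) is the counterpart of $r_-<r_+$ for the three dimensional black hole. The simplest example has $D=5$, $k=3$ and $W$ a flat two-torus, with a boost attached to one of its cycles. Its Kasner exponents are $(1\pm\sqrt3)/4$, each occurring twice. The constant curvature rotating metric fails to be a black hole because its extension contains more of infinity \cite{FMRS}. That cannot happen here, since there is no extension.

\section{Final remarks}

The light cone horizon of the topological black hole requires neither constant curvature nor any special geometry of the compact factor. Within the ansatz (\ref{ansatz}) the black holes are exactly those given by (\ref{cond}). Outside it, for $\Lambda<0$, they form a family parametrized by an arbitrary large analytic metric on an arbitrary closed manifold.

The proof of Theorem 2 uses analyticity and gives no explicit value for the smallest admissible $r_+$. Some lower bound is necessary, as (\ref{cond}) shows for $\kappa=-1$. We have used the word ``rotating'' only for the type of identification, and have not computed conserved charges. We have not considered Chern--Simons gravity, nor stability under perturbations that break $SO(k-1,1)$.

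\end{document}
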